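# Certified Covariance Estimation for Condition Number Loss Beyond the Spiked Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of a Gaussian covariance matrix $\Sigma$ under relative condition number loss when $p/n\to\gamma\in(0,1)$. No spike structure is assumed.

We determine all asymptotically valid bounds on $\Sigma$, in the positive semidefinite order, by continuous functions of the sample covariance. One explicit formula, involving only the sample eigenvalues and a positive test function, produces such bounds. Conversely, every bound that holds for all populations with a given limiting sample spectrum follows from this formula.

The formula is convex in the test function. Optimizing it gives a shrinkage estimator $\hat\Sigma$ and a number $\hat\kappa$ with $\hat\Sigma\preceq\Sigma\preceq\hat\kappa\hat\Sigma$, with probability tending to one uniformly over all $\Sigma\succ0$. Under a mild condition on the spectral edges, no estimator, equivariant or not, can guarantee a smaller loss over the populations compatible with the limiting sample spectrum. For white-noise spectra we find the optimal guarantee in closed form. At $\gamma=1/2$ it is $4.30$, against $33.97$ for the sample covariance.

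## 1 Introduction

Since Stein [18] it has been understood that the eigenvalues of a large sample covariance matrix should be shrunk, and that the right shrinkage depends on the loss. Donoho and Ghorbani [6] found the optimal shrinker for relative condition number loss in the spiked model. They showed that this loss governs the worst-case performance of every mean-variance portfolio, and every linear discriminant, built from the estimate.

Their solution splits the estimation error into $2\times2$ blocks. That splitting is lost once the population spectrum has a nontrivial bulk. Two questions then remain. What is the best guarantee for a general spectrum? And can it be computed from the data, without trusting a model for $\Sigma$? We answer both for $p<n$.

### 1.1 Our Setting

- **[$\kappa$-Loss]** The loss is $L(\hat\Sigma,\Sigma)=\kappa(\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2})$, where $\kappa$ is the condition number.
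- **[Normal]** $S$ is the second-moment matrix of $n$ independent $N_p(0,\Sigma)$ vectors, with $\Sigma\succ0$. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_p$, with empirical distribution $\mu_n$.
- **[PGA]** $p/n\to\gamma\in(0,1)$. In quantities computed from data, $\gamma$ stands for $p/n$.

We work with the pivot and its centered version,
$$\Delta=S^{1/2}\Sigma^{-1}S^{1/2},\qquad Z=\Delta-(1+\gamma)I .$$
The eigenvalues of $\Delta$ are those of a white Wishart matrix. So by [2], $\|Z\|\to2\sqrt\gamma$ and
$$L(S,\Sigma)\to\kappa_0\equiv\Big(\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\Big)^2 .$$
Bounding $\Sigma$ by positive functions of $S$ amounts to bounding $Z$ by functions of $S$. The classical result uses only constant functions.

### 1.2 A Formula for All Bounds

A *test function* is a positive $C^2$ function on $(0,\infty)$. For a probability measure $\mu$ with compact support in $(0,\infty)$, define
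$$\partial u(x)=\gamma\int\frac{u(x)-u(y)}{x-y}\,y\,d\mu(y),$$
$$Q_\pm[u]=\frac{(1\pm\partial u)^2}{u}-\partial^2u+\gamma\int(u+\partial u)\,d\mu .\tag{1.1}$$
Here $\partial^2u=\partial(\partial u)$, and the difference quotient means $u'(x)$ when $y=x$. We write $Q^n_\pm$ when $\mu=\mu_n$. This version is a statistic.

**Theorem 1.1 (Validity).** *Let $I\subset(0,\infty)$ be a compact interval. Let $\mathcal U$ be a set of test functions that is compact under locally uniform convergence of $u,u',u''$. For every $\delta>0$, uniformly over $\Sigma$ with spectrum in $I$,*
$$P\big\{\pm Z\preceq Q_\pm^n[u](S)+\delta\ \text{ for both signs and all }u\in\mathcal U\big\}\to1 .$$

The choice $u\equiv\gamma^{-1/2}$ gives $Q_\pm=2\sqrt\gamma$, the classical bound.

Now fix a probability measure $H$ with compact support in $(0,\infty)$. If the spectral distribution $H_n$ of $\Sigma_n$ tends to $H$, then $\mu_n$ tends almost surely to the Marčenko–Pastur law $\mu$ associated with $(H,\gamma)$ [14]. Fix a compact set $K$ with $\operatorname{supp}\mu\subset K\subset(0,\infty)$. It consists of the sample bulk and any outliers.

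Let $\mathcal S(H,K)$ be the class of sequences $(\Sigma_n)$ such that:

- the spectra stay in a compact subset of $(0,\infty)$;
- $H_n\to H$;
- $\max_i\operatorname{dist}(\lambda_i,K)\to0$ in probability.

These are the populations compatible with the observable limit $(\mu,K)$.

**Theorem 1.2 (Completeness).** *For continuous $d$ on $(0,\infty)$ put*
$$\Lambda_\pm(d)=\inf_u\ \max_{x\in K}\big\{Q_\pm[u](x)-d(x)\big\},$$
*with the infimum over test functions. Every sequence in $\mathcal S(H,K)$ satisfies*
$$\lambda_{\max}\big(\pm Z-d(S)\big)\le\Lambda_\pm(d)+o_P(1).$$
*There is a sequence in $\mathcal S(H,K)$ for which equality holds, for both signs and every $d$.*

So a bound $\pm Z\preceq d(S)+o_P(1)$ holds throughout the class if and only if it follows from (1.1). No regularity of $H$ is needed.

### 1.3 Optimality

Define
$$\kappa^*(\mu,K)=\inf\Big\{k\ge1:\ Q_+[u_+]+k\,Q_-[u_-]\le(k-1)(1+\gamma)\text{ on }K\text{ for some }u_+,u_-\Big\}.\tag{1.2}$$
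For each $k$ this is a convex feasibility problem. Section 4 solves its empirical version to obtain an estimator $\hat\Sigma$ and a number $\hat\kappa$. Neither requires an estimate of $H$.

**Theorem 1.3 (Certified Guarantee).**
$$\inf_{\Sigma\succ0}P_\Sigma\big\{\hat\Sigma\preceq\Sigma\preceq\hat\kappa\,\hat\Sigma\big\}\to1 .$$
*On this event, $L(\hat\Sigma,\Sigma)\le\hat\kappa$.*

Only the comparison with arbitrary estimators needs a further condition.

- **[Edge]** $\int(x-y)^{-2}d\mu(y)=\infty$ for every $x\in\operatorname{supp}\mu$.

It holds if $\mu[x-r,x+r]\ge c_xr^2$ for small $r$, so it allows square-root edges and cusps.

**Theorem 1.4 (Optimal Asymptotic Loss).**

1. *For every sequence in $\mathcal S(H,K)$, $\hat\kappa\le\kappa^*(\mu,K)+o_P(1)$.*
2. *Assume [Edge] and let $k<\kappa^*(\mu,K)$. There is $\alpha>0$ with the following property. For every sequence of estimators $\tilde\Sigma_n$, some $(\Sigma_n)\in\mathcal S(H,K)$ has $P\{L(\tilde\Sigma_n,\Sigma_n)>k\}\ge\alpha$ for all large $n$.*

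### 1.4 Insights

1. *The classical guarantee is never optimal.* We have $\kappa^*(\mu,K)<\kappa_0$ for every $H$ and $K$ (Proposition 5.1).
2. *Hidden spikes are least favorable.* Equality in Theorem 1.2 is reached by adding a vanishing fraction of spikes, among them spikes too weak to produce outliers.
3. *The bulk need not be collapsed.* The shrinker of [6] is constant on the bulk, in a model where $\Sigma\succeq I$ is known. Without that knowledge, the optimal shrinker is strictly increasing even on a white-noise bulk (Proposition 5.2).
4. *Multi-user guarantees become observable.* By [6], loss $\kappa$ limits the shortfall in Sharpe ratio, for every forecast, to the factor $\frac12\sqrt{\kappa+1/\kappa+2}$. Substituting $\hat\kappa$ gives a guarantee that can be published with the estimate.

### 1.5 Earlier Work

In the spiked model, Donoho, Gavish and Johnstone [5] treated losses that decompose over blocks, and [6] treated $\kappa$-loss. For general spectra, Ledoit and Péché [11] and Ledoit and Wolf [12] developed optimal shrinkage for losses determined by quantities $v_i'\phi(\Sigma)v_i$, where the $v_i$ are sample eigenvectors; see also [4]. Those diagonal quantities do not determine the extreme eigenvalues of the error. Sharp evaluations of $\|S-\Sigma\|$ in terms of $\Sigma$ appear in [3, 9], but they do not cover nonlinear functions of $S$.

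Theorem 1.2 resembles Lehner's formula [13] for the spectral edge of a matrix-valued semicircular operator, recently recast as a semidefinite program by Kunisky [10]. We borrow from Lehner the idea of completing a square in creation operators. The operator $\partial$ is a weighted partial trace of Voiculescu's free difference quotient [19]. The Fock space realization of freeness follows Shlyakhtenko [16]. To pass from operators to matrices we use a theorem of Fan, Sun and Wang [8].

The main new steps are an operator identity with observable coefficients (Lemma 3.1) and its converse (Theorem 3.2), a factorization in the spirit of the Fejér–Riesz theorem [7].

## 2 Basic Tools

### 2.1 Visible and Hidden Spikes

Put
$$g(z)=\gamma\int\frac{y\,d\mu(y)}{z-y},\qquad\omega(z)=\frac z{1+g(z)},\qquad\lambda(\ell)=\ell\Big(1+\gamma\int\frac{t\,dH(t)}{\ell-t}\Big).$$
The function $\omega$ maps the upper half-plane to itself. The Marčenko–Pastur equation reads
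$$g(z)=\gamma\int\frac{t\,dH(t)}{\omega(z)-t},\qquad\text{equivalently}\qquad\lambda(\omega(z))=z.\tag{2.1}$$

Let $O=\{\ell\in\mathbb R\setminus\operatorname{supp}H:\lambda'(\ell)>0\}$. Silverstein and Choi [17] show that $\mu$ has a density, and that $\lambda$ maps $O$ bijectively onto $\mathbb R\setminus\operatorname{supp}\mu$, with inverse the analytic continuation of $\omega$. A spike $\ell\in O$ produces an outlier at $\lambda(\ell)$, while other spikes are hidden [1]. The values compatible with $K$ therefore form the set
$$F=\{\ell\in\mathbb R:\ \ell\notin O\ \text{ or }\ \lambda(\ell)\in K\}.$$
It is compact, contains $\operatorname{supp}H$, and lies in $(0,\infty)$ because $\gamma<1$.

Call $(\Sigma_n)$ *saturated* if its eigenvalues lie in $F$, $H_n\to H$, and each point of some countable dense subset of $F$ is an eigenvalue for all large $n$. Such sequences exist: take quantiles of $H$ and replace $o(p)$ of them.

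### 2.2 The Asymptotic Pivot

An operator model takes the place of the $2\times2$ blocks of [6]. Consider the Fock space
$$\mathbb Ce\oplus\bigoplus_{j\ge1}L^2(H)^{\otimes j},\qquad\|e\|=1.$$
Let $J$ be the isometry $Je=1$, $J\zeta=1\otimes\zeta$. For $\ell>0$, let $\Sigma$ act on $e$ as multiplication by $\ell$, and on tensors as multiplication by $t$ in the first factor. Then
$$J^*e=0,\qquad J^*\phi(\Sigma)J=\int\phi\,dH.\tag{2.2}$$
Define
$$W=(1+\sqrt\gamma J)(1+\sqrt\gamma J^*),\qquad S=\Sigma^{1/2}W\Sigma^{1/2},\qquad\xi=S^{1/2}e,$$
and define $\Delta$ and $Z$ as before. We denote this model by $\mathcal H_\ell$. The same letters are used for the operators and for the matrices they describe.

**Lemma 2.1 (The Operator Model).**

1. *The vector $e$ is cyclic for $\Sigma,S$. The state $\tau=\int\langle e,\cdot\,e\rangle_\ell\,dH(\ell)$ is a trace on the algebra they generate. Under $\tau$, $\Sigma$ and $W$ are free, $\Sigma$ has law $H$, $W$ has the standard Marčenko–Pastur law, and $S$ has law $\mu$.*
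2. *The spectral measure $m_\ell$ of $S$ at $\xi$ satisfies $\int(z-x)^{-1}dm_\ell(x)=\ell/(\omega(z)-\ell)$.*
3. *Outside $\operatorname{supp}\mu$, the spectrum of $S$ on $\mathcal H_\ell$ is empty if $\ell\notin O$. If $\ell\in O$, it is the simple eigenvalue $\lambda(\ell)$.*

In particular, $S$ has spectrum exactly $K$ on $\mathcal H=\bigoplus_{\ell\in F}\mathcal H_\ell$.

### 2.3 From the Asymptotic Pivot to the Empirical Pivot

An *expression* is a noncommutative polynomial in continuous functions of $\Sigma$ and of $S$.

**Lemma 2.2 (Transfer).** *Let $H_n\to H$, with spectra in a fixed compact subset of $(0,\infty)$.*

1. *For a self-adjoint expression $P$, $\lambda_{\max}P(\Sigma_n,S)\le t_n+o_P(1)$. Here $t_n$ is the top of the spectrum of $P$ over the models built from $(H_n,p/n)$ with $\ell\in\operatorname{spec}\Sigma_n$.*
2. *Let $e_n$ be unit eigenvectors of $\Sigma_n$ with eigenvalues tending to $\ell$. Then $\langle e_n,Pe_n\rangle\to\langle e,Pe\rangle_\ell$ in probability for every expression $P$. Hence, for self-adjoint $P$, $\lambda_{\max}P(\Sigma_n,S)\ge\lambda_{\max}(P|\mathcal H_\ell)-o_P(1)$.*
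3. *$(\Sigma_n)\in\mathcal S(H,K)$ if and only if all limit points of its eigenvalues lie in $F$.*

## 3 Factoring the Asymptotic Pivot

On each $\mathcal H_\ell$ put
$$\Gamma=\sqrt\gamma\,\Sigma^{1/2}J\Sigma^{-1/2},\qquad M=S^{-1/2}\Gamma S^{1/2}.$$
Inside operator identities, functions are evaluated at $S$. The symbol $\varepsilon$ denotes a sign.

**Lemma 3.1 (Completing the Square).** *We have $M^*M=\gamma$ and $Z=M+M^*$. For $u\in C^2$,*
$$M^*uM-M^*(\partial u)-(\partial u)M+\partial^2u=\gamma\int(u+\partial u)\,d\mu,\qquad M^*u\,\xi=(\partial u)\,\xi.\tag{3.1}$$
*For a test function $u$, set $E=(1+\varepsilon\partial u)/u$ and $X=E(S)-\varepsilon M$. Then*
$$Q_\varepsilon[u](S)-\varepsilon Z=X^*u(S)X,\qquad X^*u(S)\xi=\xi.\tag{3.2}$$

The first identity in (3.2) gives validity. The second drives the converse.

**Theorem 3.2 (Factorization).** *Let $d$ be a real polynomial such that $d(S)-\varepsilon Z$ is positive and invertible on $\mathcal H$. Then $d=Q_\varepsilon[u]$ on $K$ for some test function $u$. Near $K$, one can take $1/u$ to be a polynomial of degree at most $\deg d$.*

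*Consequently, if $d$ is continuous and $\varepsilon Z\preceq d(S)$ on $\mathcal H$, then for each $\delta>0$ some test function has $Q_\varepsilon[u]\le d+\delta$ on $K$.*

**Corollary 3.3.** *$\kappa^*(\mu,K)$ is the infimum of those $k$ for which some continuous $f$ satisfies $f(S)\preceq\Sigma\preceq kf(S)$ on $\mathcal H$.*

## 4 The Certified Shrinker

Fix a large integer $m$ and put $\bar\lambda=\operatorname{tr}S/p$. Let $\mathcal U_m$ consist of the functions $q(x/\bar\lambda)$, where $q$ is a polynomial of degree at most $m$, with coefficients in $[-m,m]$ and $q\ge1/m$ on $[0,\infty)$. If $\lambda_1>m\lambda_p$, keep only the constant polynomials. The set $\mathcal U_m$ is compact and convex.

For $u_\pm\in\mathcal U_m$ put
$$b_\pm=1+\gamma\pm\big(Q_\pm^n[u_\pm]+1/m\big).$$
Let $\hat\kappa$ be the least $k\ge1$ for which some pair $u_\pm$ satisfies
$$b_+(\lambda_i)\le k\,b_-(\lambda_i),\qquad i=1,\dots,p.\tag{4.1}$$
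Constant functions show that such a $k$ exists when $m$ is large. For fixed $k$, the inequalities (4.1) are convex quadratic-over-linear constraints on the coefficients. Using a measurably chosen optimal pair, set
$$\hat\Sigma=S\,b_+(S)^{-1}.$$
If $b_+(S)$ is not positive definite, set $\hat\Sigma=S$.

Theorems 1.3 and 1.4 refer to this procedure with $m=m_n\to\infty$ slowly enough. The permitted growth depends only on the sequence of dimensions $(n,p)$. Theorem 1.3 also holds for each large fixed $m$.

## 5 Performance Comparisons

**Proposition 5.1 (Strict Improvement).** *For all $H$ and $K$, $\kappa^*(\mu,K)<\kappa_0$.*

When the sample spectrum looks like pure noise, the problem can be solved exactly. Write $\lambda_\pm=(1\pm\sqrt\gamma)^2$.

**Proposition 5.2 (White Noise).** *Let $H=\delta_1$ and $K=[\lambda_-,\lambda_+]$. Then $\kappa^*$ is the unique root $k>1/(1-\sqrt\gamma)$ of*
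$$\Big(k-\frac1{1-\sqrt\gamma}\Big)\Big(\frac1{1+\sqrt\gamma}-\frac1k\Big)=\frac1{\pi^2}\log^2\frac{1+\sqrt\gamma}{1-\sqrt\gamma}.\tag{5.1}$$
*The optimal shrinker in Corollary 3.3 is $f=1/h$, where*
$$\frac{h(x)-1}{\kappa^*-h(x)}\ \propto\ \sqrt{\frac{\lambda_+-x}{x-\lambda_-}} .$$

| $\gamma$ | Sample covariance, $\kappa_0$ | Optimal guarantee, $\kappa^*$ |
|---|---|---|
| $\to0$ | $1+4\sqrt\gamma+O(\gamma)$ | $1+(1+2/\pi)\sqrt\gamma+O(\gamma)$ |
| $0.1$ | $3.71$ | $1.71$ |
| $0.25$ | $9$ | $2.47$ |
| $0.5$ | $33.97$ | $4.30$ |

At $\gamma=1/2$, the guaranteed Sharpe ratio shortfall falls from a factor of $3$ to a factor of $1.28$.

## 6 Conclusion

Formula (1.1) describes every continuous spectral bound on $\Sigma$ that the limiting sample spectrum justifies. It turns optimal shrinkage under $\kappa$-loss into an explicit convex problem in the sample eigenvalues, and the solution certifies its own loss.

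The results are limited to Gaussian data with $\gamma<1$, and we give no rate for $m_n$. We also make no use of a known noise floor. So $\kappa^*$ answers a different question from the value in [6], even for a white bulk. Incorporating a floor, which a treatment of $p>n$ would require, is left open.

## Appendix A. Proofs Deferred from the Main Text

### A.1 Proofs for Section 2

**Proof of Lemma 2.1.**

*Part 1.* If $\zeta$ is a tensor of length $j$, then $\phi(\Sigma)W\zeta$ equals $\sqrt\gamma\,\phi\otimes\zeta$ plus shorter tensors. Induction shows that $e$ is cyclic. The same induction shows that $\int^\oplus\mathcal H_\ell\,dH(\ell)$ is the GNS space of $\tau$.

The centered elements of the $*$-algebra of $J$ are spanned by the words $J^iJ^{*j}$ with $i+j>0$. Take an alternating product of such words and centered functions of $\Sigma$. If it contains a factor $J^*\phi(\Sigma)J$, it vanishes by (2.2). Otherwise every $J$ stands to the left of every $J^*$, and the expectation vanishes because $J^*e=0$. This proves freeness.

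On the vectors $J^je$, the operator $W$ is tridiagonal, with diagonal $(1,1+\gamma,1+\gamma,\dots)$ and off-diagonal entries $\sqrt\gamma$. This is the Jacobi matrix of the Marčenko–Pastur law. A free product of traces is a trace, and the law of $S$ is then $\mu$ [15].

*Part 2.* Take $z$ large and real. Write $g=g(z)$, $\omega=\omega(z)$ and $A=(1+\Gamma)\Sigma$, so that $S=A(1+\Gamma^*)$. By (2.1) and (2.2),
$$\Gamma^*(\omega-\Sigma)^{-1}\Gamma=g\Sigma^{-1}.$$
Put $Y=(\omega-A)^{-1}\Gamma$. Then $Y=(\omega-\Sigma)^{-1}\Gamma(1+\Sigma Y)$, so $\Gamma^*Y=g\Sigma^{-1}+gY$. Therefore
$$SY=(1+g)AY+g(1+\Gamma)=(1+g)(\omega Y-\Gamma)+g(1+\Gamma)=zY-\Gamma+g.$$
Hence $Y=(z-S)^{-1}(\Gamma-g)$, and
$$(\Gamma^*-g)(z-S)^{-1}(\Gamma-g)=g\,\Sigma^{-1}.\tag{A.1}$$
Since $\Gamma^*e=0$ and $A^*e=\ell e$, we have $Y^*e=0$. That is,
$$\Gamma^*(z-S)^{-1}e=g\,(z-S)^{-1}e.\tag{A.2}$$

Let $G=\langle e,(z-S)^{-1}e\rangle$. By (A.2), $\langle e,S(z-S)^{-1}e\rangle=\ell(1+g)G$. This quantity also equals $zG-1=\omega(1+g)G-1$. So it equals $\ell/(\omega-\ell)$. Analytic continuation gives Part 2.

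*Part 3.* A trace is faithful in its GNS representation. So for $H$-almost every $\ell_1$, the spectrum of $S$ on $\mathcal H_{\ell_1}$ lies in $\operatorname{supp}\mu$. Fix such an $\ell_1\in\operatorname{supp}H$.

The operator $S$ is similar to $W^{1/2}\Sigma W^{1/2}$. Changing $\ell_1$ to $\ell$ adds $(\ell-\ell_1)vv^*$ to the latter, where $v=W^{1/2}e$. On $\mathcal H_{\ell_1}$, Part 2 gives
$$\langle v,(z-W^{1/2}\Sigma W^{1/2})^{-1}v\rangle=\ell_1^{-1}\langle e,S(z-S)^{-1}e\rangle=\frac1{\omega(z)-\ell_1}.$$
By the rank-one perturbation formula, $z\notin\operatorname{supp}\mu$ is in the new spectrum exactly when $\omega(z)=\ell$. It is then a simple eigenvalue. ∎

**Proof of Lemma 2.2.** With probability tending to one, all spectra lie in a fixed compact interval $I'\subset(0,\infty)$. By uniform approximation we may take $P$ to be a polynomial in $\Sigma$ and $S$.

*Part 1.* We use the following theorem [8, Section 4]. Let $G_N$ be a normalized GOE matrix, let $\mathbf D_N$ be a fixed number of deterministic matrices of bounded norm, and let $P$ be a self-adjoint $*$-polynomial. For each $\delta>0$, almost surely for large $N$,
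$$\operatorname{spec}P(G_N,\mathbf D_N)\subset\operatorname{spec}P(s,\mathbf D_N)+[-\delta,\delta].$$
Here $s$ is semicircular and free from the $N\times N$ matrices, in a $C^*$-algebra with faithful trace.

Take $N=p+n$, and let $\Pi$ project on the first $p$ coordinates. Then $\frac Nn\Pi G_N(1-\Pi)G_N\Pi$ is a white Wishart matrix. Its counterpart built from $s$ has the Marčenko–Pastur law with ratio $p/n$, and is free from the $p\times p$ matrices in the corner [15]. By Lemma 2.1, $P$ has the same distribution there as under $\tau$ for $(H_n,p/n)$. By faithfulness its spectrum lies below $t_n$. (Adding a constant to $P$ removes the effect of the zero block outside the corner.)

*Part 2.* By Wick's formula, $\mathbb E\langle e_n,Pe_n\rangle$ is a fixed polynomial in the eigenvalue of $e_n$, in $p/n$, in $1/n$, and in the moments of $H_n$. The variance is $O(1/n)$ by the Gaussian Poincaré inequality. So there is a limit in probability $\pi(\ell,H)$, polynomial in $\ell$ and the moments of $H$.

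To identify it, average over an eigenbasis with polynomial weights $\phi$. Asymptotic freeness gives
$$\int\phi(\ell)\pi(\ell,H)\,dH(\ell)=\tau(\phi(\Sigma)P)=\int\phi(\ell)\langle e,Pe\rangle_\ell\,dH(\ell).$$
So $\pi(\ell,H)=\langle e,Pe\rangle_\ell$ for $\ell\in\operatorname{supp}H$, whatever $H$ is. For other $\ell$, apply this to $(1-t)H+t\delta_\ell$ and let $t\downarrow0$. Both sides are continuous in $t$, the right side by (2.2).

The eigenvalue bound follows by testing on vectors $P'e_n$, with $P'$ an expression, and using cyclicity.

*Part 3.* Suppose the eigenvalues accumulate only in $F$, and let $x\notin K$. Then $\omega(x)\in O\setminus F$. Near $\omega(x)$, the function $\lambda$ built from $(H_n,p/n)$ converges in $C^1$ to $\lambda$. So a fixed neighborhood of $x$ eventually misses the support of the corresponding Marčenko–Pastur law. Apply Part 1 and Lemma 2.1 to a bump function of $S$, and then use compactness of $I'$.

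Conversely, suppose eigenvalues accumulate at some $\ell\notin F$. Then $\lambda(\ell)\notin K$ is an eigenvalue of $S$ on $\mathcal H_\ell$. Apply Part 2, along a subsequence, to a bump function at that point. ∎

### A.2 Proofs for Section 3

In divided-difference notation,
$$\partial u(x)=\gamma\int u[x,y]\,y\,d\mu(y),\qquad\partial^2u(x)=\gamma^2\iint u[x,y,y']\,yy'\,d\mu(y)\,d\mu(y').$$
Hence $Q_\pm[u]$, as an element of $C(I')$, is jointly continuous in $\gamma$, in positive $u\in C^2(I')$, and in $\mu$ under weak convergence on $I'$. Its values on $K$ depend only on $u$ near $K$.

**Proof of Lemma 3.1.** For $r_z(x)=1/(z-x)$ we have $\partial r_z=g(z)r_z$. The functions $r_z$, for $z$ large, span a dense subspace of $C^2(I')$. So (A.1) and (A.2) extend to all $\phi\in C^2$:
$$\Gamma^*\phi\,\Gamma-\Gamma^*(\partial\phi)-(\partial\phi)\Gamma+\partial^2\phi=\gamma\Big(\int y\phi\,d\mu\Big)\Sigma^{-1},\qquad\Gamma^*\phi\,e=(\partial\phi)\,e.\tag{A.3}$$
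Multiplying the second identity by $S^{1/2}$ gives the second half of (3.1).

Write $\bar u=\int u\,d\mu$. Direct calculation gives
$$x\,\partial(u/x)=\partial u-\gamma\bar u\equiv Du .$$
Put $\phi=u/x$ in (A.3) and multiply on both sides by $S^{1/2}$:
$$M^*uM-M^*(Du)-(Du)M+D^2u=\gamma\bar u\,\Delta.\tag{A.4}$$
Since $\gamma<1$, the operator $1+\Gamma$ is invertible, and $\Sigma^{-1}=(1+\Gamma^*)S^{-1}(1+\Gamma)$. Thus
$$\Delta=(1+M^*)(1+M).$$
Taking $u=1$ in (A.4) now gives $(1-\gamma)M^*M=\gamma-\gamma^2$. So $M^*M=\gamma$ and $\Delta=1+\gamma+M+M^*$. Substitute this into (A.4), together with
$$D^2u=\partial^2u-\gamma\,\overline{\partial u}+\gamma^2\bar u .$$
The result is the first half of (3.1).

Finally, $Eu=1+\varepsilon\partial u$, so
$$X^*uX=E^2u-\varepsilon(M+M^*)+\big[M^*uM-M^*(\partial u)-(\partial u)M\big]=Q_\varepsilon[u]-\varepsilon Z,$$
and $X^*u\xi=(Eu-\varepsilon\partial u)\xi=\xi$. ∎

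**Proof of Theorem 3.2.** Let $\mathcal P$ be the real polynomials of degree at most $\deg d$. Let $\mathcal C$ be the set of $d'\in\mathcal P$ for which $d'(S)-\varepsilon Z$ is positive and invertible on $\mathcal H$. It is open and convex. We show that the polynomials having the required representation form a nonempty, open and closed subset of $\mathcal C$.

*Step 1: a map from $\mathcal P$ to itself.* Let $\psi\in\mathcal P$ be positive on $K$, and let $u$ be a test function equal to $1/\psi$ near $K$. For a polynomial $q$ put
$$\partial_uq(x)=\gamma\int q[x,y]\,u(y)\,y\,d\mu(y).$$
This is a polynomial of lower degree, and $\partial(qu)=q\,\partial u+\partial_uq$.

Taking $q=\psi$ gives $\psi\,\partial u=-\partial_u\psi$ near $K$. So there
$$E=\psi-\varepsilon\partial_u\psi\in\mathcal P .$$
Applying $\partial$ to $\varepsilon\partial u=Eu-1$ gives $\partial^2u=E(Eu-1)+\varepsilon\partial_uE$. Hence, on $K$,
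$$Q_\varepsilon[u]=E-\varepsilon\partial_uE+\gamma\int(u+\partial u)\,d\mu\equiv\Phi(\psi)\in\mathcal P .$$

Let $\mathcal V$ be the open set of those $\psi$, positive on $K$, for which $X$ is invertible on $\mathcal H$. It contains every constant $\psi>\sqrt\gamma$, since then $X=\psi-\varepsilon M$ and $\|M\|=\sqrt\gamma$. The map $\Phi$ is continuous, and $\Phi(\mathcal V)\subset\mathcal C$ by (3.2).

*Step 2: three identities.* Let $\psi\in\mathcal V$ and $R=(\Phi(\psi)(S)-\varepsilon Z)^{-1}$. Inverting the first identity in (3.2) gives the first identity below. The other two follow on inserting $\xi=X^*u\xi$:
$$XRX^*=\psi(S),\qquad E(S)R\xi=\xi+\varepsilon MR\xi,\qquad\int\frac{dm_\ell}{\psi}=\langle\xi,R\xi\rangle_\ell\le\ell\,\|R\|.\tag{A.5}$$
These hold for every $\ell\in F$. Also, since $\tau$ is a trace, every $q\in\mathcal P$ satisfies
$$\int\|q(S)R\xi\|_\ell^2\,dH(\ell)=\tau(qRSRq)\ge\frac{\min K}{\|R^{-1}\|^2}\int q^2d\mu.\tag{A.6}$$
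The $L^2(\mu)$ norm is a norm on $\mathcal P$, because $\mu$ has a density.

*Step 3: the image is open.* The polynomial $\Phi(\psi)$ determines $R$. By (A.6) and the middle identity of (A.5), $R$ determines $E$, and hence $X$. The first identity of (A.5) then determines $\psi$. So $\Phi$ is injective on $\mathcal V$. By invariance of domain, $\Phi(\mathcal V)$ is open.

*Step 4: the image is closed in $\mathcal C$.* Suppose $\psi_j\in\mathcal V$ and $\Phi(\psi_j)\to d'\in\mathcal C$. Then $R_j\to R=(d'(S)-\varepsilon Z)^{-1}$ in norm. By (A.5) and (A.6), the $E_j$ are bounded. So along a subsequence $X_j\to X$, and $\psi_j(S)=X_jR_jX_j^*$ converges. Hence $\psi_j\to\psi\in\mathcal P$, with $\psi\ge0$ on $K$. By Fatou's lemma,
$$\int dm_\ell/\psi\le\ell\,\|R\|\qquad\text{for all }\ell\in F.$$

Suppose $\psi(x_0)=0$ for some $x_0\in K$. Since $\psi$ is Lipschitz on $K$, there is a constant $C$ with
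$$\int\frac{dm_\ell(x)}{|x-x_0|}\le C\ell\qquad\text{for all }\ell\in F .$$
By Part 2 of Lemma 2.1, $|\omega(x_0+i\eta)-\ell|\ge1/C$ for all $\eta>0$ and all $\ell\in F$. By dominated convergence, $\ell/(\omega(x_0+i\eta)-\ell)$ has a real limit as $\eta\downarrow0$. So $\omega(x_0+i\eta)$ tends either to infinity or to a real point $\ell_0\notin F$.

The first case contradicts $\lambda(\omega(z))=z$. In the second case $\ell_0\in O$, and the same equation gives $x_0=\lambda(\ell_0)\notin K$, which is again a contradiction.

Thus $\psi>0$ on $K$. The inverses $X_j^{-1}=R_jX_j^*\psi_j(S)^{-1}$ therefore converge, so $X$ is invertible. Hence $\psi\in\mathcal V$ and $\Phi(\psi)=d'$.

Since $\mathcal C$ is connected, $\Phi(\mathcal V)=\mathcal C$. For the last claim of the theorem, use a polynomial lying between $d+\delta/2$ and $d+\delta$ on $K$. ∎

**Proof of Corollary 3.3.** Suppose $u_\pm$ are feasible in (1.2) for $k$. By (3.2),
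$$1+\gamma-Q_-[u_-](S)\preceq\Delta\preceq1+\gamma+Q_+[u_+](S)\quad\text{on }\mathcal H.$$
Since $\Delta\succeq(1-\sqrt\gamma)^2$, the function $1+\gamma+Q_+[u_+]$ is positive on $K$. By feasibility, so is $1+\gamma-Q_-[u_-]$. Then $f=x/(1+\gamma+Q_+[u_+])$ has the required property.

Conversely, any such $f$ is positive on $K=\operatorname{spec}S$, and $Sf(S)^{-1}/k\preceq\Delta\preceq Sf(S)^{-1}$. Apply Theorem 3.2 with each sign and let $\delta\to0$. ∎

### A.3 Proofs for Section 1

**Proof of Theorem 1.1.** By compactness of $\mathcal U$ and continuity of $Q_\pm$, it suffices to treat one $u$. If the claim failed, it would fail along a sequence $\Sigma_n$ for which $H_n$ converges, say to $H$.

Both $\mu_n$ and the Marčenko–Pastur law of $(H_n,p/n)$ converge to $\mu$. So the two corresponding versions of $Q_\varepsilon[u]$ converge uniformly on $I'$ to the same continuous function $q$. By (3.2), $\varepsilon Z-q(S)\preceq o(1)$ in the models built from $(H_n,p/n)$. Part 1 of Lemma 2.2 transfers this to the matrices, a contradiction. ∎

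**Proof of Theorem 1.2.** The upper bound follows from Theorem 1.1, since the sample eigenvalues accumulate only in $K$.

A saturated sequence belongs to $\mathcal S(H,K)$, by Part 3 of Lemma 2.2. Let $t$ be the top of the spectrum of $\varepsilon Z-d(S)$ on $\mathcal H$. Part 2 of that lemma shows that the matrices satisfy $\lambda_{\max}(\varepsilon Z-d(S))\ge t-o_P(1)$. Theorem 3.2, applied to $d+t$, gives $\Lambda_\varepsilon(d)\le t$. ∎

**Proof of Theorem 1.3.** Fix $m$. Consider the event that $b_-(S)\preceq\Delta\preceq b_+(S)$ for all $u_\pm\in\mathcal U_m$. It is scale invariant, so assume $\|\Sigma\|=1$.

If $\kappa(\Sigma)\le2\kappa_0m$, then $\bar\lambda$ lies in a fixed compact subset of $(0,\infty)$ with probability tending to one, and Theorem 1.1 applies.

If $\kappa(\Sigma)>2\kappa_0m$, then $\kappa(S)\ge\kappa(\Sigma)/\kappa(\Delta)>m$ with probability tending to one. Only constants are then used. For these, $Q^n_\pm[u]=1/u+\gamma u\ge2\sqrt\gamma$, and the classical limit of $\|Z\|$ applies.

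So the event has probability tending to one, uniformly in $\Sigma$. By a diagonal argument, the same holds when $m_n\to\infty$ slowly enough. On the event, $b_+(S)\succ0$ and $b_+(S)/\hat\kappa\preceq\Delta\preceq b_+(S)$. This is equivalent to $\hat\Sigma\preceq\Sigma\preceq\hat\kappa\hat\Sigma$. ∎

**Proof of Theorem 1.4, Part 1.** Let $k>\kappa^*$, and take $u_\pm$ feasible in (1.2) for a smaller value. As shown above, $1+\gamma-Q_-[u_-]>0$ on $K$. So the inequality in (1.2) is strict for $k$, on a neighborhood of $K$.

It stays strict when $u_\pm$ are replaced by $C^2(I')$-close polynomials that are bounded below by a positive constant on $[0,\infty)$. Such polynomials exist: approximate $\sqrt{u_\pm-c}$ for small $c>0$, square, and add $c$. Now $\mu_n\to\mu$, $\bar\lambda$ converges, and $m_n\to\infty$. So (4.1) is feasible for $k$ with probability tending to one. ∎

**Proof of Theorem 1.4, Part 2.** We smooth an arbitrary estimator by a parametric bootstrap and extract a continuous shrinker from it.

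Fix $k<k_1<k_2<\kappa^*$. Choose $\alpha\in(0,1/3)$ with
$$\frac{3\alpha}{1-3\alpha}\cdot\frac{k_1\max F}{\min F}\le k_2-k_1.\tag{A.7}$$
Let $\mathcal N_n(\delta)$ be the set of $\Sigma$ whose eigenvalues are within $\delta$ of $F$, and whose spectral distribution is within $\delta$ of $H$ in Lévy distance. By a diagonal argument and Part 3 of Lemma 2.2, it suffices to rule out the following:

> For some $\delta>0$ and infinitely many $n$, an estimator $T$ has $P_\Sigma\{L(T,\Sigma)>k\}\le\alpha$ for all $\Sigma\in\mathcal N_n(\delta)$.

Suppose this holds. By sufficiency, take $T$ to be a randomized function of $S$. The set $\mathcal N_n(\delta)$ is rotation invariant, so conjugating by an independent Haar rotation makes $T$ equivariant in law. Normalize it so that $T\succ0$ and $\|T\|=1$.

*Step 1: smoothing.* Let $(\Sigma_n)$ be saturated. Let $B$ be an independent Wishart matrix with mean $I$ and $N=\lceil p/\rho\rceil$ degrees of freedom. Fix $\rho$ so small that, with probability tending to one,
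$$\Sigma'=\Sigma_n^{1/2}B\Sigma_n^{1/2}\in\mathcal N_n(\delta)\qquad\text{and}\qquad\kappa(B)\le k_1/k.$$
A sample covariance drawn from $\Sigma'$ has the law of $\Sigma_n^{1/2}B^{1/2}WB^{1/2}\Sigma_n^{1/2}$, with $W$ white Wishart.

The matrices $B^{1/2}WB^{1/2}$ and $W^{1/2}BW^{1/2}$ are rotation invariant and have the same eigenvalues, so they have the same law. Also, $\Sigma_n^{1/2}W^{1/2}$ equals $S^{1/2}$ times an orthogonal matrix, where $S$ is drawn from $\Sigma_n$. So the sample covariance from $\Sigma'$ has the law of
$$S^\star=S^{1/2}BS^{1/2}.$$
Since $L(T,\Sigma_n)\le L(T,\Sigma')\kappa(B)$, we obtain $P\{L(T(S^\star),\Sigma_n)>k_1\}\le\alpha+o(1)$. By Markov's inequality, the conditional probability of this failure given $S$ is at most $3\alpha$, on an event of probability at least $1/2$.

When there is no failure, $c\Sigma_n\preceq T\preceq ck_1\Sigma_n$ for some $c\ge1/(k_1\max F)$. Put $\bar T=\mathbb E[T(S^\star)\mid S]$. On the event just described, averaging and (A.7) give
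$$\bar c\,\Sigma_n\preceq\bar T\preceq\bar c\,k_1\Sigma_n+3\alpha I\preceq\bar c\,k_2\Sigma_n,\qquad\bar c\ge\frac{1-3\alpha}{k_1\max F}.\tag{A.8}$$

*Step 2: an energy bound.* By equivariance, $\bar T$ is diagonal in the eigenbasis of $S$. Call its entries $\eta_i$. Given $S$, the matrix $S^\star$ is Wishart with mean $S$. Differentiating its density along a rotation of $S$ in the $(i,j)$ plane gives, in that basis,
$$\frac{\eta_i-\eta_j}{\lambda_i-\lambda_j}=\frac N{\lambda_i\lambda_j}\,\mathbb E[T_{ij}S^\star_{ij}\mid S].$$
Now $\mathbb E[(S^\star_{ij})^2\mid S]=\lambda_i\lambda_j/N$ and $\sum_jT_{ij}^2\le1$. By Cauchy–Schwarz, for every $i$,
$$\frac1p\sum_{j\ne i}\Big(\frac{\eta_i-\eta_j}{\lambda_i-\lambda_j}\Big)^2\le\frac N{p\lambda_p^2}.\tag{A.9}$$

*Step 3: a continuous limit on the bulk.* Choose one realization of $S$ for each $n$ so that:

- (A.8) and (A.9) hold, the spectrum lies in $I'$, and $\mu_n\to\mu$;
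- the convergence in Part 2 of Lemma 2.2 holds for all monomials and all $\ell$ in the countable dense subset of $F$.

This is possible because, apart from (A.8), only countably many convergences in probability are required. Put $T_n=\bar T/\bar c$, and rescale the $\eta_i$ accordingly. The $\eta_i$ are bounded, and the left side of (A.9) is bounded by a constant $C$.

Let $x\in\operatorname{supp}\mu$, and let $\lambda_i,\lambda_{i'}$ lie within $r$ of $x$. Using $(\eta_i-\eta_{i'})^2\le2(\eta_i-\eta_j)^2+2(\eta_{i'}-\eta_j)^2$ and averaging over $j$ gives
$$(\eta_i-\eta_{i'})^2\int\frac{d\mu_n(y)}{(|x-y|+r)^2}\le4C .$$
By [Edge], the integral tends to infinity as $n\to\infty$ and then $r\to0$.

Pass to a subsequence along which the sets $\{(\lambda_i,\eta_i)\}$ converge in Hausdorff distance. The limit set has exactly one point $(x,f(x))$ over each $x\in\operatorname{supp}\mu$. So $f$ has a compact graph and is continuous. Extend it continuously to $(0,\infty)$. By compactness, for each $\theta>0$ there is a neighborhood $U$ of $\operatorname{supp}\mu$ such that, for large $n$,
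$$|\eta_i-f(\lambda_i)|\le\theta\quad\text{whenever }\lambda_i\in U.\tag{A.10}$$

*Step 4: one spike at a time.* Fix $\ell\in F$. Approaching $\ell$ slowly through the dense subset gives unit vectors $e_n$ with $\langle e_n,Pe_n\rangle\to\langle e,Pe\rangle_\ell$ for every expression $P$. Along a further subsequence,
$$\langle P'e,T_\ell Pe\rangle=\lim\langle P'e_n,T_nPe_n\rangle$$
defines a bounded operator $T_\ell$ on $\mathcal H_\ell$. It commutes with $S$ and satisfies $\Sigma\preceq T_\ell\preceq k_2\Sigma$.

By (A.10), $T_\ell$ equals $f(S)$ on the spectral subspace of $\operatorname{supp}\mu$. By Part 3 of Lemma 2.1, the complement of that subspace has dimension at most one. So $T_\ell=f_\ell(S)$ for a continuous function $f_\ell$ that agrees with $f$ on $\operatorname{supp}\mu$.

*Step 5: patching.* The operators $\Sigma$ and $S$ depend on $\ell$ continuously in norm. So for each $\theta>0$,
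$$(1-\theta)\Sigma\preceq f_\ell(S)\preceq(k_2+\theta)\Sigma\tag{A.11}$$
holds on $\mathcal H_{\ell'}$ for all $\ell'$ near $\ell$. Cover $F$ by finitely many such neighborhoods, with centers $\ell_j$ and a subordinate partition of unity $\chi_j$. Define $\tilde f=f$ on $\operatorname{supp}\mu$, and
$$\tilde f(x)=\sum_j\chi_j(\omega(x))\,f_{\ell_j}(x),\qquad x\in K\setminus\operatorname{supp}\mu .$$
This function is continuous on $K$, since the $f_{\ell_j}$ agree on $\operatorname{supp}\mu$. On $\mathcal H_\ell$ we have $\tilde f(S)=\sum_j\chi_j(\ell)f_{\ell_j}(S)$. So $\tilde f$ satisfies (A.11) on all of $\mathcal H$.

Corollary 3.3 now gives $\kappa^*\le(k_2+\theta)/(1-\theta)$. For small $\theta$ this contradicts $k_2<\kappa^*$. ∎

### A.4 Proofs for Section 5

**Proof of Proposition 5.1.** Let $\bar y=\int y\,d\mu$, and take $u=\gamma^{-1/2}+\beta x$ near $K$. Then $\partial u=\beta\gamma\bar y$ and $\partial^2u=0$. Uniformly on $K$,
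$$Q_\pm[u](x)=2\sqrt\gamma+\beta\big(\gamma(1+\gamma)\bar y-\gamma x\pm2\gamma^{3/2}\bar y\big)+O(\beta^2).$$
Use $\beta=-\kappa_0t$ for $u_+$ and $\beta=t$ for $u_-$. Then
$$Q_+[u_+]+\kappa_0Q_-[u_-]=(\kappa_0-1)(1+\gamma)-4\kappa_0\gamma^{3/2}\bar y\,t+O(t^2).$$
For small $t>0$ the inequality in (1.2) is strict at $k=\kappa_0$, so $k$ can be lowered. ∎

**Proof of Proposition 5.2.** Here $F=[1-\sqrt\gamma,1+\sqrt\gamma]$, $\lambda(\ell)=\ell+\gamma+\gamma/(\ell-1)$, and $\Sigma^{-1}=1+(\ell^{-1}-1)ee^*$ on $\mathcal H_\ell$.

For $x\in K$, the boundary value of $\omega$ satisfies
$$|\omega-1|^2=\gamma,\qquad|\omega-\ell|^2=(\ell-1)(\lambda(\ell)-x).$$
Let $\nu_\ell$ be the spectral measure of $S$ at $e$. Stieltjes inversion in Part 2 of Lemma 2.1 shows that, for $\ell\in F\setminus\{1\}$,
$$|\ell^{-1}-1|\,d\nu_\ell(x)=\frac{\gamma\,d\mu(x)}{|\lambda(\ell)-x|}.$$

By Corollary 3.3, we seek a continuous $h$ with $h(S)/k\preceq\Sigma^{-1}\preceq h(S)$ for all $\ell\in F$. The case $\ell=1$ requires $1\le h\le k$. For $\phi\ge0$ and $c>0$, the inequality $c\,ee^*\preceq\phi(S)$ is equivalent to $c\int d\nu_\ell/\phi\le1$. The binding cases are therefore $\ell=1\pm\sqrt\gamma$, where $\lambda(\ell)=\lambda_\pm$. With $d\sigma_\pm=\gamma\,d\mu/|\lambda_\pm-x|$, the conditions are
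$$\int\frac{d\sigma_-}{h-1}\le1,\qquad\int\frac{d\sigma_+}{1-h/k}\le1 .$$

The total masses of $\sigma_\pm$ are $\sqrt\gamma/(1\pm\sqrt\gamma)$, since $\nu_\ell$ is a probability measure. In terms of $w=(h-1)/(k-h)$, the conditions become
$$\int\frac{d\sigma_-}{w}\le k-\frac1{1-\sqrt\gamma},\qquad\int w\,d\sigma_+\le\frac1{1+\sqrt\gamma}-\frac1k .$$
By Cauchy–Schwarz, the product of the left sides is at least the square of
$$\int\frac{\gamma\,d\mu(x)}{\sqrt{(\lambda_+-x)(x-\lambda_-)}}=\frac1{2\pi}\int_{\lambda_-}^{\lambda_+}\frac{dx}x=\frac1\pi\log\frac{1+\sqrt\gamma}{1-\sqrt\gamma}.$$
Equality holds exactly when $w\propto\sqrt{(\lambda_+-x)/(x-\lambda_-)}$, which corresponds to a continuous $h$. At the root of (5.1), the constant of proportionality can be chosen so that both conditions hold with equality. ∎
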